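\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}
\usepackage[all]{xy}

\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\C{{\bf C}}
\def\PA{{\widehat A}}
\def\cF{\mathscr{F}}
\def\cO{\mathscr{O}}
\def\bY{{\overline Y}}
\def\wX{{\widetilde X}}
\def\eps{\varepsilon}
\def\isom{\simeq}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[lemm]{Example}

\begin{document}
\title[Inertia groups and vanishing Euler characteristic]
{Inertia groups and threefolds with vanishing holomorphic Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Debarre, and Jiang proved that a smooth complex projective threefold $X$
of general type and maximal Albanese dimension with $\chi(X,\omega_X)=0$ becomes
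an Ein--Lazarsfeld threefold after an abelian \'etale cover. We give a short
proof of their theorem. The vanishing of $\chi$ forces a relation between inertia
groups in the group algebra of the monodromy group of the Albanese mapping, and
a single coefficient of this relation determines the covering. The same proof
gives the extension, due to Chen and Jiang, to varieties of any dimension whose
Albanese variety has three simple factors.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety of {\em maximal Albanese dimension}, which
means that the image of $a_X:X\to\Alb(X)$ has the same dimension as $X$. The
generic vanishing theorem of \cite{gl} gives $\chi(X,\omega_X)\ge0$. Equality can
hold even when $X$ is of general type, as Ein and Lazarsfeld discovered by taking
a quotient of a product of three bielliptic curves (Example \ref{exel}).

The main result of Chen, Debarre, and Jiang in \cite{cdj} (their Theorem 5.1) is
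that in dimension 3, {\em every such $X$ of general type with
$\chi(X,\omega_X)=0$ has an Ein--Lazarsfeld threefold as an abelian \'etale
cover.} The purpose of this article is to give a simpler proof of that result
(Theorem \ref{main}).

We know of two earlier proofs. The one in \cite{cdj} starts from the description
of cohomological loci as torsion translates of abelian subvarieties and from
Koll\'ar's theorems on higher direct images, which produce fibrations of $X$ onto
three surfaces. These surfaces are shown to be isotrivially fibered, by semistable
reduction and positivity of direct images. A birationality criterion and a study
of vector bundles on elliptic curves then identify $X$. The proof of Chen and
Jiang (\cite{cj}, Theorem 1.1) applies whenever $\Alb(X)$ has three simple
factors. From the same starting point, they establish a decomposition theorem for
$a_{X*}\omega_X$, derive birationality criteria from it, and use these to analyze
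the structure of $X$. That line of work is continued in \cite{djl}.

The proof below works instead with the branch locus of $a_X$, and it has two
ingredients, both in \S\ref{sbranch}. Let $G$ be the monodromy group of $a_X$. To
any components $D_1,\dots,D_r$ of the branch divisor, we attach an idempotent
$e\in\Q[G]$ built from their inertia groups. We first show that {\em if the $D_j$
have finite common stabilizer in $\Alb(X)$ and $\chi(X,\omega_X)=0$, then $e=0$}
(Theorem \ref{key}). We then observe that for $r=3$, the coefficient of $1$ in $e$
is a sum of four non-negative terms, and that their vanishing produces a group
$(\Z/2\Z)^2$ (Lemma \ref{group}). It follows at once that $\Alb(X)$ has at least
three simple factors, as proved in \cite{cdj}. In \S\ref{sthree}, we read off the
covering when there are exactly three, which recovers the theorem of Chen and
Jiang, and in \S\ref{sdim3} we note that threefolds always fall into this case.

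The general results on cohomology that we quote are listed in \S\ref{tools}; the
earlier proofs rest on them too. We need neither the structure theorems for
cohomological loci, nor Koll\'ar's theorems, nor a decomposition theorem, nor any
result of \cite{cdj} or \cite{cj}, and there is no isotriviality statement or
birationality criterion to prove.

Several ideas are borrowed. The first two steps in the proof of Theorem \ref{key}
are the original argument of Green and Lazarsfeld for generic vanishing
(\cite{gl}), with the analysis of the extremal case made by Ein and Lazarsfeld
(\cite{el}, proof of Theorem 3), applied here to a direct summand. M-regularity
of summands of direct images of canonical sheaves was used in \cite{de} and in
\cite{cdj}, Lemma 5.4, and Galois closures (of curves) appear in the last step of
the proof in \cite{cdj}. Theorem \ref{key} is an elementary relative of the
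decomposition theorems of \cite{cj} and \cite{pps}, by which summands with
$\chi=0$ come, up to twists, from quotient abelian varieties. What we add is the
idempotent $e$, the local argument along ramification divisors that applies to it,
and Lemma \ref{group}.

All varieties are defined over $\C$.

\section{Notation and background}

Throughout, $X$ is a smooth projective variety of dimension $n>0$ and of maximal
Albanese dimension. We write $A:=\Alb(X)$ and $Z:=a_X(X)$. For
$\xi\in\PA:=\Pic^0(A)$, the corresponding line bundle $P_\xi$ on $A$ is endowed
with its flat unitary structure.

\subsection{Forms and cohomological loci}\label{tools}
Let $Y$ be a smooth projective variety and let $f:Y\to A$ be generically finite
onto its image.

\subsubsection{}\label{gr}
We have $R^jf_*\omega_Y=0$ for $j>0$ (Grauert--Riemenschneider; \cite{laz},
Theorem 4.3.9).

\subsubsection{}\label{hodge}
By Hodge theory, holomorphic forms on $Y$ with values in $f^*P_\xi$ are closed,
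and complex conjugation $\varphi\mapsto[\overline\varphi]$ defines antilinear
isomorphisms
$$H^0(Y,\Omega^p_Y\otimes f^*P_\xi)\longrightarrow H^p(Y,f^*P_{-\xi})$$
which take wedge products to cup products and commute with pull-backs (see
\cite{gl}, \S2).

\subsubsection{}\label{gv}
For $\xi\in\PA$ general, $\chi(X,\omega_X)=h^0(X,\omega_X\otimes a_X^*P_\xi)$
(\cite{gl}, Theorem 1).

\subsubsection{}\label{mreg}
For a coherent sheaf $\cF$ on $A$, set
$V_i(\cF):=\{\xi\in\PA\mid H^i(A,\cF\otimes P_\xi)\ne0\}$. If, for each $i>0$, all
components of $V_i(\cF)$ have codimension $>i$, then $\cF$ is M-regular, hence
continuously globally generated (\cite{pp}, Remark 2.3 and Proposition 2.13). In
particular, either $\cF=0$, or $H^0(A,\cF\otimes P_\xi)\ne0$ for $\xi$ general.

\subsubsection{}\label{desc}
If a finite group $\Gamma$ acts on $Y$ and $Y'$ is a smooth projective model of
$Y/\Gamma$, the $\Gamma$-invariant holomorphic forms on $Y$ are the pull-backs of
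the holomorphic forms on $Y'$. When $f$ is $\Gamma$-invariant, the same holds for
forms with values in the pull-backs of $P_\xi$.

\subsection{The Galois closure of $a_X$}\label{galois}
Let $L$ be the Galois closure of the extension $\C(X)/\C(Z)$, let $G$ be its
Galois group, and let $H\subseteq G$ be the subgroup fixing $\C(X)$. The group $H$
contains no non-trivial normal subgroup of $G$.

Let $\bY$ be the normalization of $Z$ in $L$, so that $X\to\bY/H\to A$ is the
Stein factorization of $a_X$. From now on, $Y\to\bY$ is a $G$-equivariant
projective desingularization and $f:Y\to A$ is the induced $G$-invariant morphism.

Let $D\subseteq Z$ be a prime divisor that meets the smooth locus $Z_{\rm reg}$
and let $D'\subseteq Y$ be a prime divisor with $f(D')=D$. The {\em inertia group}
$I(D')$ consists of the elements of $G$ that fix $D'$ pointwise; let $m$ be its
order. It has the following standard local description. If $y\in D'$ is general
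and $z_1,\dots,z_n$ are analytic coordinates on $Z$ centered at $f(y)$, with
$D=\{z_1=0\}$, there are coordinates on $Y$ centered at $y$ in which
\begin{equation}\label{local}
f(t,z_2,\dots,z_n)=(t^m,z_2,\dots,z_n),
\end{equation}
and $I(D')$ acts by multiplying $t$ by the $m$th roots of unity.

The groups $I(D')$, for all $D'$ over $D$, generate a normal subgroup $N_D$ of
$G$. We call $D$ a {\em branch component} if $N_D\ne\{1\}$; we then have
$N_D\not\subseteq H$. There are finitely many branch components, and we let $U$ be
the complement of their union in $Z_{\rm reg}$. By purity of the branch locus
(\cite{sga}, Expos\'e X, Th\'eor\`eme 3.1), a finite covering of a smooth variety
by a normal one is \'etale if it is unramified in codimension 1. Thus $\bY\to Z$
is \'etale over $U$.

\subsection{Stabilizers}
Given branch components $D_1,\dots,D_r$, with $r\ge0$, we consider the abelian
subvariety
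$$K(D_1,\dots,D_r):=\{a\in A\mid Z+a=Z\ \hbox{and}\ D_j+a=D_j\ \hbox{for all }j\}^0,$$
which we denote by $K$ when $r=0$. Its Lie algebra consists of the constant vector
fields on $A$ that are tangent to each of $Z,D_1,\dots,D_r$ at its general point.

We write $\ell(B)$ for the number of simple factors of an abelian variety $B$,
counted with multiplicities. A proper abelian subvariety $B'$ of $B$ satisfies
$\ell(B')<\ell(B)$.

\begin{lemm}\label{exist}
If $X$ is of general type, there are branch components $D_1,\dots,D_r$, with
$r\le\ell(K)$, such that $K(D_1,\dots,D_r)=0$.
\end{lemm}

\begin{proof}
Suppose that an abelian subvariety $B\subseteq K$ stabilizes all branch
components. It then stabilizes $U$, so each component of a general fiber of
$\bY/H\to Z/B$ is an \'etale cover of $B$, hence an abelian variety. Since $\bY/H$
is birational to $X$, these components are also of general type (easy addition).
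Therefore $B=0$.

We may thus choose the $D_j$ one after the other: as long as $K(D_1,\dots,D_s)$ is
non-zero, take for $D_{s+1}$ a branch component that it does not stabilize. The
number of simple factors drops each time.
\end{proof}

\section{Branch components with finite stabilizer}\label{sbranch}

For a subgroup $M$ of $G$, we set
$e_M:=\frac1{|M|}\sum_{\gamma\in M}\gamma\in\Q[G]$. This idempotent acts on any
representation of $G$ as the projection onto the $M$-invariants. If $N$ is a
normal subgroup, $e_N$ is central and $e_Me_N=e_{MN}$.

\begin{theo}\label{key}
Assume $\chi(X,\omega_X)=0$ and let $D_1,\dots,D_r$ be branch components such that
$K(D_1,\dots,D_r)=0$. Then the idempotent
$$e:=e_H(1-e_{N_{D_1}})\cdots(1-e_{N_{D_r}})\in\Q[G]$$
is zero.
\end{theo}

\begin{proof}
The group $G$ acts on the sheaf $f_*\omega_Y$. Let $\cF$ be the direct summand
$e\cdot f_*\omega_Y$. By \ref{gr}, we have for all $i$ and $\xi$
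\begin{equation}\label{coh}
H^i(A,\cF\otimes P_\xi)=e\cdot H^i(Y,\omega_Y\otimes f^*P_\xi).
\end{equation}
For $i=0$, this space consists of $H$-invariant forms, so it vanishes for $\xi$
general by \ref{desc} and \ref{gv}.

Assume $e\ne0$. The stalk of $f_*\omega_Y$ at the generic point of $Z$ is
isomorphic to $L$, which is the regular representation of $G$ over $\C(Z)$, hence
$\cF\ne0$. By \ref{mreg}, there exist $i>0$ and a component $V$ of $V_i(\cF)$ of
codimension $\le i$. We set $p:=n-i$, which is non-negative by (\ref{coh}), and we
fix a general point $\xi$ of $V$.

\medskip
\noindent{\bf Step 1.}
{\em There are a non-zero form $\varphi\in H^0(Y,\Omega_Y^p\otimes f^*P_\xi)$ with
$e\varphi=\varphi$ and a subspace $W\subseteq H^0(A,\Omega^1_A)$ of codimension
$\le i$ such that $\varphi\wedge f^*\omega=0$ for all $\omega\in W$.}

\smallskip
The Serre pairing is $G$-invariant, and $e$ is unchanged by
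$\gamma\mapsto\gamma^{-1}$ because it is a linear combination of elements $e_M$.
The space (\ref{coh}) is therefore dual to $e\cdot H^p(Y,f^*P_{-\xi})$, so the
latter contains a non-zero class $\alpha$.

Near $\xi$, the variety $V$ is smooth and the spaces $H^j(Y,f^*P_{-\xi'})$, for
$\xi'\in V$, have constant dimensions. They form vector bundles whose formation
commutes with base change. It follows that $\alpha$ extends to the first-order
deformation of $f^*P_{-\xi}$ defined by any $w\in T_\xi V\subseteq H^1(A,\cO_A)$,
which means $\alpha\cup f^*w=0$. Using \ref{hodge}, take for $\varphi$ the
conjugate of $\alpha$ and for $W$ the conjugate of $T_\xi V$. We have
$e\varphi=\varphi$ because $e$ has real coefficients.

\medskip
\noindent{\bf Step 2.}
{\em There is a non-zero constant vector field $v$ on $A$, tangent to $Z$, such
that the contraction of $\varphi$ with the meromorphic lift of $v$ to $Y$ is
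zero.}

\smallskip
The subspace $W^\perp\subseteq\Lie(A)$ has dimension $\le i$. At a general point
$y\in Y$, we have $\varphi(y)\ne0$, and $df$ identifies $T_yY$ with
$T:=T_{f(y)}Z\subseteq\Lie(A)$. The restrictions to $T$ of the elements of $W$
form a space of dimension
$$s=n-\dim(W^\perp\cap T)\ge n-i=p.$$
Let $\omega_1,\dots,\omega_s$ be a basis of it. Since
$\varphi(y)\wedge\omega_j=0$ for all $j$, the non-zero $p$-form $\varphi(y)$ is
divisible by $\omega_1\wedge\dots\wedge\omega_s$. Hence $s=p$, the space $W^\perp$
has dimension $i>0$ and is contained in $T$, and $\varphi(y)$ is a multiple of
$\omega_1\wedge\dots\wedge\omega_p$. Any non-zero $v\in W^\perp$ will do.

\medskip
\noindent{\bf Step 3.}
{\em The form $\varphi$ is invariant under one of the groups $N_{D_j}$.}

\smallskip
Since $K(D_1,\dots,D_r)=0$ and $v$ is tangent to $Z$, there is an index $j$ such
that $v$ is transverse to $D_j$ at its general point. Let $D'\subseteq Y$ be any
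prime divisor over $D_j$ and let $y\in D'$ be general. Choose coordinates on $Z$
at $f(y)$ such that $D_j=\{z_1=0\}$ and $v=\partial/\partial z_1$. In the
coordinates (\ref{local}), the lift of $v$ is
$\frac1{mt^{m-1}}\,\partial/\partial t$.

Trivialize $f^*P_\xi$ near $y$ by pulling back a flat local section of $P_\xi$;
this trivialization is $I(D')$-invariant. By Step 2, the expression of $\varphi$
does not involve $dt$. Since $d\varphi=0$ (\ref{hodge}), its coefficients do not
depend on $t$ either. Therefore $I(D')$ fixes $\varphi$ near $y$, hence
everywhere. This holds for all $D'$ over $D_j$, so $N_{D_j}$ fixes $\varphi$.

\medskip
Since $e_{N_{D_j}}e=0$, we obtain
$\varphi=e_{N_{D_j}}\varphi=e_{N_{D_j}}e\varphi=0$, a contradiction.
\end{proof}

For $r\le3$, the equation $e=0$ is solved by the following lemma.

\begin{lemm}\label{group}
Let $H$ be a subgroup of a finite group $G$ and let $N_1,\dots,N_r$ be normal
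subgroups of $G$, none contained in $H$, such that
$e_H(1-e_{N_1})\cdots(1-e_{N_r})=0$. Then $r\ge3$. If $r=3$, the group $H$ is
normal in $H':=HN_1N_2N_3$, the quotient $H'/H$ is isomorphic to $(\Z/2\Z)^2$, and
its three subgroups of order $2$ are $HN_1/H$, $HN_2/H$, and $HN_3/H$.
\end{lemm}

\begin{proof}
Assume first $r=3$. Let $n_i$, $n_{ij}$, and $n_{123}$ be the indices of $H$ in
$HN_i$, $HN_iN_j$, and $H'$. We have $n_i\ge2$ and $n_{ij}\le n_{123}$. We also
have $n_{ij}\le n_in_j$, because
$$[HN_iN_j:HN_i]=[N_j:N_j\cap HN_i]\le[N_j:N_j\cap H]=n_j.$$
Expand the product, take the coefficient of $1\in G$, and multiply it by $|H|$.
We get
\begin{align*}
0&=1-\frac1{n_1}-\frac1{n_2}-\frac1{n_3}
 +\frac1{n_{12}}+\frac1{n_{13}}+\frac1{n_{23}}-\frac1{n_{123}}\\
&=\Bigl(1-\frac1{n_1}\Bigr)\Bigl(1-\frac1{n_2}-\frac1{n_3}\Bigr)
 +\Bigl(\frac1{n_{12}}-\frac1{n_1n_2}\Bigr)\\
&\hskip3cm+\Bigl(\frac1{n_{13}}-\frac1{n_1n_3}\Bigr)
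 +\Bigl(\frac1{n_{23}}-\frac1{n_{123}}\Bigr).
\end{align*}
The four terms are non-negative, so they all vanish: $n_2=n_3=2$,
$n_{12}=n_1n_2$, $n_{13}=n_1n_3$, and $n_{23}=n_{123}$. By symmetry, $n_i=2$ and
$n_{ij}=n_{123}=4$ for all $i\ne j$. Having index 2 in each $HN_i$, the group $H$
is normalized by each $N_i$, hence is normal in $H'$. The group $H'/H$ has order
4, and its subgroups $HN_i/H$ of order 2 are distinct because $n_{ij}=4$. This
settles the case $r=3$.

If $r$ were 1 or 2, we could repeat $N_1$ without changing the product, and we
would obtain a triple for which the $HN_i$ are not distinct. Finally, $r\ne0$
because $e_H\ne0$.
\end{proof}

\begin{coro}\label{cor}
Assume that $X$ is of general type and $\chi(X,\omega_X)=0$.
\begin{itemize}
\item[{\rm a)}] If $K(D_1,\dots,D_r)=0$, then $r\ge3$. When $r=3$, the groups
$N_i:=N_{D_i}$ satisfy the conclusion of Lemma \ref{group}.
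\item[{\rm b)}] We have $\ell(A)\ge\ell(K)\ge3$.
\end{itemize}
\end{coro}

\begin{proof}
Theorem \ref{key} and Lemma \ref{group} give a). Together with Lemma \ref{exist},
this gives b).
\end{proof}

\section{Albanese varieties with three simple factors}\label{sthree}

We recall the construction of Ein and Lazarsfeld, and then show that it accounts
for all cases of equality $\ell(A)=3$ in Corollary \ref{cor}.b).

\begin{exam}[\cite{el}, Example 1.13]\label{exel}
For $j\in\{1,2,3\}$, let $C_j\to E_j$ be a ramified double covering of an elliptic
curve by a smooth curve of genus $g_j\ge2$, with involution $\iota_j$. Set
$\iota:=\iota_1\times\iota_2\times\iota_3$. An {\em Ein--Lazarsfeld threefold} is
a desingularization $X$ of $(C_1\times C_2\times C_3)/\iota$. It is generically
finite over $E_1\times E_2\times E_3$, and it is of general type because $\iota$
has only isolated fixed points, which give terminal singularities.

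The alternating sum of the traces of $\iota_j$ on the spaces
$H^0(C_j,\Omega^p_{C_j})$ is $g_j-1$. Counting invariant forms (\ref{desc}), we
find
$$-\chi(X,\omega_X)=\sum_p(-1)^ph^0(X,\Omega^p_X)
=\frac12\Bigl(\prod_{j=1}^3(1-g_j)+\prod_{j=1}^3(g_j-1)\Bigr)=0.$$
\end{exam}

\begin{theo}[Chen--Jiang]\label{three}
Let $X$ be a smooth projective variety of general type and maximal Albanese
dimension such that $\chi(X,\omega_X)=0$ and $A=\Alb(X)$ has exactly three simple
factors. Then $a_X$ is surjective and is birationally a $(\Z/2\Z)^2$-covering.

Moreover, there are simple abelian varieties $A_1$, $A_2$, $A_3$, ramified double
coverings $F_j\to A_j$ by normal varieties, with involutions $\iota_j$, and an
isogeny $\eta:A_1\times A_2\times A_3\to A$, such that the base change $\wX$ of
$X$ by $\eta$ is connected and its projection factors as
$$\wX\xrightarrow{\ \eps\ }(F_1\times F_2\times F_3)/\iota_1\times\iota_2\times\iota_3
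\longrightarrow A_1\times A_2\times A_3,$$
where $\eps$ is a desingularization. This projection is the Albanese mapping of
$\wX$.
\end{theo}

\begin{proof}
Corollary \ref{cor}.b) gives $K=A$, hence $Z=A$. By Lemma \ref{exist} and
Corollary \ref{cor}.a), there are three branch components such that
$K(D_1,D_2,D_3)=0$. We use the notation $N_i=N_{D_i}$ and $H'=HN_1N_2N_3$, and the
convention $\{i,j,k\}=\{1,2,3\}$.

Set $A_i:=K(D_j,D_k)$. In the chain
$$A\supseteq K(D_j)\supseteq K(D_j,D_k)\supseteq K(D_1,D_2,D_3)=0,$$
all inclusions are strict: otherwise, one of the three components could be
omitted, contrary to Corollary \ref{cor}.a). Since $\ell(A)=3$, each $A_i$ is
therefore non-zero and simple. The sum morphism
$$\mu:A_1\times A_2\times A_3\longrightarrow A$$
has finite kernel, because $A_i\cap(A_j+A_k)$ is contained in the finite group
$A_i\cap K(D_i)$. Its image has three simple factors, so $\mu$ is an isogeny.

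\medskip
\noindent{\bf Step 1.}
{\em For each branch component $D$, there is an index $i$ such that $HN_D=HN_i$
and $D$ is stable under translation by $A_j+A_k$.}

\smallskip
Since $K(D)\ne A$, there is an index $i$ such that $A_i\not\subseteq K(D)$. For any
such $i$, we have $K(D,D_j,D_k)=0$ because $A_i$ is simple. By Corollary
\ref{cor}.a), applied to this triple, $HN_D/H$ is the subgroup of order 2 of
$HN_jN_k/H=H'/H$ other than $HN_j/H$ and $HN_k/H$. In other words, $HN_D=HN_i$.
Since $HN_1$, $HN_2$, and $HN_3$ are distinct, the index $i$ is unique, hence
$A_j$ and $A_k$ are contained in $K(D)$.

\medskip
\noindent{\bf Step 2.}
{\em We have $H=\{1\}$ and $G\isom(\Z/2\Z)^2$.}

\smallskip
By Step 1, the group $H'$ contains all the groups $N_D$. The covering
$\bY/H'\to A$ is therefore unramified in codimension 1, hence \'etale, and
$\bY/H'$ is an abelian variety through which $a_X$ factors. The universal property
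of $a_X$ forces $H'=G$. Thus $H$ is normal in $G$, hence trivial
(\S\ref{galois}), and $G=H'/H$.

In particular, $X\to\bY$ is birational. We write
$G=\{1,\sigma_1,\sigma_2,\sigma_3\}$, where $N_i=\langle\sigma_i\rangle$.

\medskip
\noindent{\bf Step 3.}
{\em The base change of $\bY$ by $\eta:=2\mu$ is of the form
$(F_1\times F_2\times F_3)/\iota_1\times\iota_2\times\iota_3$.}

\smallskip
By Step 1, the inverse image by $\mu$ of a branch component $D$ with
$N_D=\langle\sigma_i\rangle$ is the pull-back of a divisor on $A_i$. Hence
$\mu^{-1}(U)=U_1\times U_2\times U_3$, where $U_i$ is the complement of a non-zero
divisor in $A_i$. Over this open set, the base change of $\bY$ is an \'etale
$G$-covering, described by a homomorphism
$$\rho:\pi_1(U_1)\times\pi_1(U_2)\times\pi_1(U_3)\longrightarrow G.$$
Since $\mu$ is \'etale, the restriction $\rho_i$ of $\rho$ to $\pi_1(U_i)$ sends a
small loop around any component of $A_i\smallsetminus U_i$ to $\sigma_i$. These
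loops normally generate the kernel of the surjection $\pi_1(U_i)\to\pi_1(A_i)$.
Modulo $\sigma_i$, the homomorphism $\rho_i$ therefore comes from a homomorphism
$\pi_1(A_i)\to G/\langle\sigma_i\rangle\isom\Z/2\Z$, and the latter vanishes on
$2\pi_1(A_i)$.

Now replace $\mu$ with $\eta=2\mu$, keeping the notation $U_i$, $\rho$, and
$\rho_i$. The image of $\rho_i$ becomes exactly $\langle\sigma_i\rangle$, so
$\rho_i$ defines a ramified double covering $F_i\to A_i$, with $F_i$ normal and
with involution $\iota_i$. The homomorphism $\rho$ is the composition of
$\rho_1\times\rho_2\times\rho_3$ with the product map
$$\langle\sigma_1\rangle\times\langle\sigma_2\rangle\times\langle\sigma_3\rangle
\longrightarrow G,$$
which is surjective, with kernel generated by $(\sigma_1,\sigma_2,\sigma_3)$. This
says that the base change of $\bY$ by $\eta$ and
$(F_1\times F_2\times F_3)/\iota_1\times\iota_2\times\iota_3$ are isomorphic over
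$U_1\times U_2\times U_3$. Both are normal finite coverings of
$A_1\times A_2\times A_3$, so they are isomorphic. The base change of $X\to\bY$ is
the required desingularization $\eps$.

\medskip
\noindent{\bf Step 4.}
{\em The morphism $\wX\to A_1\times A_2\times A_3$ is the Albanese mapping of
$\wX$.}

\smallskip
Let $F'_i$ be an $\iota_i$-equivariant desingularization of $F_i$. A holomorphic
1-form on $\wX$ pulls back to an invariant form on $F'_1\times F'_2\times F'_3$.
Such a form is a sum of $\iota_i$-invariant forms on the $F'_i$, and these come
from the $A_i$ (\ref{desc}). Hence $\Alb(\wX)\to A_1\times A_2\times A_3$ is an
isogeny. It is an \'etale intermediate covering of a $G$-covering whose inertia
groups $\langle\sigma_i\rangle$ generate $G$, so it is an isomorphism.
\end{proof}

\section{Threefolds}\label{sdim3}

The classification in dimension 3 is now a matter of counting simple factors. The
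following statement contains Theorem 5.1 and Corollary 5.2 of \cite{cdj}.

\begin{theo}[Chen--Debarre--Jiang]\label{main}
Assume that the smooth projective threefold $X$ is of general type, has maximal
Albanese dimension, and satisfies $\chi(X,\omega_X)=0$. Then one can find smooth
double coverings $C_j\to E_j$ of three elliptic curves, with involutions
$\iota_j$, an isogeny $\eta$, and a desingularization $\eps$, forming a cartesian
diagram
$$
\xymatrix@C=22pt{
\wX\ar[r]^-{\eps}\ar[d]&
(C_1\times C_2\times C_3)/\iota_1\times\iota_2\times\iota_3\ar[r]&
E_1\times E_2\times E_3\ar[d]^{\eta}\\
X\ar[rr]^{a_X}&&\Alb(X)}
$$
whose top row is the Albanese mapping of $\wX$. In addition, $a_X$ is birationally
a $(\Z/2\Z)^2$-covering.
\end{theo}

\begin{proof}
Since $K$ stabilizes $Z$, Corollary \ref{cor}.b) gives
$$3\le\ell(K)\le\dim(K)\le\dim(Z)=3.$$
Hence $Z$ is a translate of $K$, and $A=K$ because $Z$ generates $A$. So $A$ has
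dimension 3 and three simple factors, and Theorem \ref{three} applies. The $A_j$
are elliptic curves, and the $F_j$ are normal curves, hence smooth.
\end{proof}

Conversely, since $\chi$ is multiplicative in \'etale covers, Example \ref{exel}
shows that $\chi(X,\omega_X)=0$ whenever some \'etale cover of $X$ is an
Ein--Lazarsfeld threefold.

\end{document}
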